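\documentclass[prx,longbibliography]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,braket,bm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}

\begin{document}

\title{Completing the copy--dynamics landscape of ground-state learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gapped ground state can be read out from few copies if one can also evolve
under its Hamiltonian. Wada and Yoshioka recently found the optimal elapsed
evolution time in part of this copy-scarce regime. They left open whether a
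time of order the inverse gap is always needed, and whether the square-root
cost in the number of observables persists at low precision. Here we answer
both questions. Consider $P$ copies, $P$-parallel evolution, dimension $d$ and
gap $\Delta$. Up to poly-logarithmic factors, tomography to trace distance
$\eta$ takes time $d/(P\eta\Delta)$ for all $P\lesssim d/\eta^2$, and estimating
$M$ observables to error $\varepsilon$ takes time
$\Delta^{-1}[\sqrt{\min\{M,d\}}/(P\varepsilon)+\min\{1,d/P\}]$ for all
$P\lesssim 1/(\varepsilon^2\log M)$. The protocols return the supplied copies,
whereas the lower bounds allow them to be consumed. Times below $1/\Delta$ come
from encoding the system with an optimal cloner, which accelerates unknown
dynamics by a factor of order $P/d$. The lower bounds use an exponentially
weighted adversary and a light cone along a path of hidden states.
\end{abstract}

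\maketitle

\section{Introduction}

When a ground state is expensive to prepare, it matters how much can be learned
from the few copies at hand. Measurements alone need about $1/\varepsilon^2$
copies to give even one expectation value to error $\varepsilon$. The
Hamiltonian is a second source of information. Its controlled evolution allows
an observable to be estimated from a single copy, which is handed back
afterwards~\cite{farhi,chenking}.

Wada and Yoshioka~\cite{WY} asked how the two resources trade against each
other. They considered $P$ copies of the unique ground state of a
$d$-dimensional Hamiltonian with gap $\Delta$, together with $P$ registers that
evolve in parallel. Their catalytic protocols estimate $M$ observables in
elapsed time $\tO(\Delta^{-1}[\sqrt M/(P\varepsilon)+1])$ and reconstruct the
state to trace distance $\eta$ in time $\tO(\Delta^{-1}[d/(P\eta)+1])$. They
proved matching lower bounds when the first term dominates and, for
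observables, when also $M\lesssim\min\{d,\varepsilon^{-2}\}$. At the other end,
no dynamics is needed once $P$ exceeds about $\varepsilon^{-2}\log^2M$ for
observables~\cite{jeronimo,grewal} or $d/\eta^2$ for tomography~\cite{hayashi}.

Two kinds of region between these results stayed open. In the first, the upper
bounds level off at a plateau of height $1/\Delta$ while the lower bounds keep
falling with $P$. In the second, where $M\gg\varepsilon^{-2}$, the upper bound
grows as $\sqrt M$ and the lower bound does not depend on $M$. Since shadow
tomography~\cite{aaronson} needs only poly-logarithmically many copies in $M$,
one might hope for a similar dependence of the evolution time.

In this work we determine the optimal time in both kinds of region. Up to
poly-logarithmic factors, and in the ranges given in Theorem~\ref{thm:main},
\begin{equation}
 \Delta T^\star_{\rm tom}\simeq\frac{d}{P\eta},\qquad
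 \Delta T^\star_{\rm obs}\simeq\frac{\sqrt{\min\{M,d\}}}{P\varepsilon}
 +\min\Bigl\{1,\frac dP\Bigr\}.
 \label{eq:summary}
\end{equation}
The plateau question thus has different answers for the two tasks. Tomography
has no plateau, and it can be completed catalytically in a time far below
$1/\Delta$. For observables the plateau is real, already for $M=1$, but it ends
when $P$ reaches the dimension. At low precision the $\sqrt M$ cost is
necessary for all $M$ up to about $d$, even if the observables commute and the
copies may be destroyed. Beyond $M\approx d$ the cost stops growing.

\section{Main results}

\subsection{Setup}

We work in the $P$-parallel access model of Ref.~\cite{WY}, recalled in
Methods~\ref{sec:model}. An unknown Hamiltonian $H$ on $\C^d$ has a unique
ground state $\ket{\psi_0}$ and gap at least $\Delta$. A protocol receives
$\ket{\psi_0}^{\otimes P}$ and may evolve $P$ registers simultaneously under
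controlled $\pm H$. Its cost is the elapsed time $T$ of these evolutions.
Operations that do not depend on $H$ are free.

In \emph{multi-observable estimation}, Hermitian $O_1,\dots,O_M$ with
$\|O_j\|\le1$ are given, and every $\mu_j=\bra{\psi_0}O_j\ket{\psi_0}$ must be
estimated to error $\varepsilon$. In \emph{tomography}, the state must be
described to trace distance $\eta$. We write $T^\star_{\rm obs}$ and
$T^\star_{\rm tom}$ for the least worst-case times that allow success
probability $2/3$, with no requirement to return the copies. A protocol is
\emph{$\delta$-catalytic} if, with probability at least $1-\delta$, its output
is correct and the returned registers, conditioned on all measurement outcomes,
are within trace distance $\delta$ of $\ket{\psi_0}^{\otimes P}$.

As in Ref.~\cite{WY}, $d\ge4$ is a power of two and $M\ge4$. A tilde hides
poly-logarithmic factors in $M,d,P,1/\varepsilon,1/\eta$ and $1/\delta$, and
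nothing that depends on $\|H\|$. We write $c$ and $C$ for sufficiently small
and sufficiently large universal constants, and set
\begin{equation}
 N:=\min\{M,\lfloor d/\ln d\rfloor\}.
\end{equation}

\subsection{Copy--dynamics landscape}

\begin{thm}[Optimal trade-offs]\label{thm:main}
Let $\varepsilon,\eta\le c$.
\begin{enumerate}
\item[(a)] If $P\le cd/\eta^2$, then
$T^\star_{\rm tom}=\widetilde\Theta\bigl(d/(P\eta\Delta)\bigr)$.
\item[(b)] If $P\le c/(\varepsilon^2\ln N)$, or if $P\le c/\varepsilon^2$ and
$\min\{M,d\}\le\varepsilon^{-2}$, then
\begin{equation}
 T^\star_{\rm obs}=\widetilde\Theta\left[\frac1\Delta\left(
 \frac{\sqrt{\min\{M,d\}}}{P\varepsilon}+\min\Bigl\{1,\frac dP\Bigr\}
 \right)\right].
 \label{eq:main}
\end{equation}
For every other $P\le c/\varepsilon^2$, Eq.~\eqref{eq:main} holds with a
further loss of at most $e^{\cO(\sqrt{\ln N})}$ in the lower bound.
\end{enumerate}
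All upper bounds are attained by $\delta$-catalytic protocols.
\end{thm}

Table~\ref{tab} compares this with the earlier bounds. The theorem follows from
the three results below and the lower bounds of Ref.~\cite{WY}.

\begin{table}[tb]
\caption{\textbf{Regions left open by Ref.~\cite{WY}.} Times are in units of
$1/\Delta$, without constants or poly-logarithmic factors. The last three rows
assume the copy range of Theorem~\ref{thm:main}(b).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
Task and region & Earlier lower bound & Earlier upper bound & Optimal time\\
\hline
Tomography, $d/\eta\lesssim P\lesssim d/\eta^2$
 & $d/(P\eta)$ & $1$ & $d/(P\eta)$\\
Observables, $M\le d$, $P\gtrsim\sqrt M/\varepsilon$
 & $\sqrt M/(P\varepsilon)$ & $1$ & $\sqrt M/(P\varepsilon)+\min\{1,d/P\}$\\
Observables, $\varepsilon^{-2}\le M\le d$
 & $1/(P\varepsilon^2)$ & $\sqrt M/(P\varepsilon)$ & $\sqrt M/(P\varepsilon)$\\
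Observables, $M>d$
 & $\min\{\varepsilon^{-1},\sqrt d\}/(P\varepsilon)$
 & $\min\{\sqrt M,d\}/(P\varepsilon)+1$ & $\sqrt d/(P\varepsilon)$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Catalytic readout below the inverse gap}

A protocol that filters energies seems to need time $1/\Delta$, however many
registers it uses. We show that spare registers can be exchanged for time. If
$Q$ active registers are in a permutation-symmetric state, then $P\ge Q$
registers can simulate their evolution in a fraction $\cO((Q+d)/P)$ of the time
(Methods~\ref{sec:ff}). We then give readouts that keep $\tO(d)$ registers
active, always in a symmetric state.

\begin{thm}[Catalytic readout]\label{thm:upper}
There are $\delta$-catalytic protocols with the following elapsed times.
\begin{enumerate}
\item[(a)] Tomography, for every $P\ge1$: $\tO\bigl(d/(P\eta\Delta)\bigr)$.
\item[(b)] Multi-observable estimation, for every $P\ge1$:
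$\tO\bigl(\Delta^{-1}[\Gamma/(P\varepsilon)+\min\{1,d/P\}]\bigr)$, where
$\Gamma=\|\sum_jO_j^2\|^{1/2}\le\sqrt M$.
\item[(c)] Multi-observable estimation, for $P\le\varepsilon^{-2}$:
$\tO\bigl(\sqrt d/(P\varepsilon\Delta)\bigr)$.
\end{enumerate}
\end{thm}

Near $P=d/\eta^2$, part (a) improves on Ref.~\cite{WY} by a factor of about
$1/\eta$. Part (b) is new for $P>d$. Parts (a) and (c) first produce $k$ new
copies in time $\tO(\sqrt{dk}/(P\Delta))$ and then apply a known copy-only
protocol to them. Hao, Li, Liu and Zhan~\cite{hao} showed that $\cO(\sqrt{dk})$
sequential reflections produce $k\le d$ copies by repeated doubling, and that
this is optimal for $k=o(d)$. We follow their doubling strategy. Our growth
step is different because it must preserve permutation symmetry, cover $k>d$,
and run in less time than a single reflection.

\subsection{Lower bounds with copy consumption}

\subsubsection{Many observables at low precision}

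\begin{thm}[Square-root cost]\label{thm:sqrt}
Let $P\le c/\varepsilon^2$. There are $M$ commuting observables for which every
protocol with success probability $2/3$ needs, in the worst case,
\begin{equation}
 T\ge\frac{c\sqrt N}{P\varepsilon\Delta}
 \exp\Bigl(-C\sqrt{P\varepsilon^2\ln N}\Bigr).
\end{equation}
\end{thm}

The exponential is a constant for $P\le1/(\varepsilon^2\ln N)$, and it is
$N^{-o(1)}$ throughout. At fixed small $\varepsilon$ and $P=1$, for example,
the earlier lower bound was of order $1/\Delta$, while Theorem~\ref{thm:sqrt}
gives $\sqrt M/\Delta$ up to a sub-polynomial factor whenever $d\ge CM\ln M$.
The poly-logarithmic cost of shadow tomography therefore has no copy-scarce
counterpart.

\subsubsection{Inverse-gap plateau}

\begin{thm}[Plateau]\label{thm:plateau}
Let $d\ge128$, $P\le c/\varepsilon^2$ and
$\ell=\lceil\log_2(2\min\{P,d\})\rceil$. There is a single observable for which
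every protocol with success probability $2/3$ needs, in the worst case,
\begin{equation}
 T\ge\frac{c}{\ell^3\Delta}\min\Bigl\{1,\frac dP\Bigr\}.
\end{equation}
The hard Hamiltonians have norm $\cO(\ell^2\Delta)$.
\end{thm}

The plateau is thus not a price of catalytic return. It binds protocols that
consume their copies as well, and it occupies the window
$\sqrt M/\varepsilon\lesssim P\lesssim\min\{d,\varepsilon^{-2}\}$.

\section{Outlook}

For a many-body system, $d$ far exceeds both $P$ and $M$. Our lower bounds then
show that the observable readout of Ref.~\cite{WY} is nearly optimal in the
worst case over the whole copy-scarce range. When $P$ or $M$ exceeds $d$, our
protocols can be polynomially faster.

We have optimized only the elapsed Hamiltonian time. The new protocols use
large memories, rapid switching and joint operations on all registers, so they
lack the distributed structure of the GHZ readout in Ref.~\cite{WY}.
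Theorem~\ref{thm:upper}(c) also relies on a measurement for which we claim no
efficient implementation. Three questions about the time itself remain. We have
not fixed the logarithmic factors. We have not resolved the narrow crossover to
copy-only estimation, between $P\approx1/(\varepsilon^2\log M)$ and
$P\approx\varepsilon^{-2}\log^2M$. Finally, we give no lower bound on the cost
of returning the copies when there are enough of them to learn without
dynamics.

\section{Methods}

\subsection{$P$-parallel access model}\label{sec:model}

A protocol knows $\Delta$ and some bound $\Lambda\ge\|H\|$. The worst case
includes the choice of $\Lambda$. The protocol alternates arbitrary
$H$-independent unitaries, acting on all registers and finitely many ancillas,
with finitely many evolution segments. The generator of a segment is
\begin{equation}
 \mathcal H=\sum_{a=1}^PB_a\otimes H^{(a)},\qquad
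 B_a\in\{0,\pm1,\pm\ket1\!\bra1\},
 \label{eq:generator}
\end{equation}
where $H^{(a)}$ acts on register $a$ and $B_a$ acts on its own control qubit.
The elapsed time $T$ is the sum of the segment durations. Measurements are
deferred to the end, and feed-forward is implemented by controlled gates. The
terms of Eq.~\eqref{eq:generator} commute. A $P$-parallel segment can therefore
be run on $Q$ registers at $\lceil P/Q\rceil$ times the cost.

\subsection{Key ideas behind the lower bounds}

Both proofs are adversary arguments~\cite{ambainis,hls} for states with random
phases. We treat the phases as a quantum register and use its Fourier labels,
as in Zhandry's compressed oracles~\cite{zhandry}. Reference~\cite{hao} applied
this representation to reflections in order to bound cloning. Earlier lower
bounds with both copies and reflections treat approximate
counting~\cite{akkt,br}.

For Theorem~\ref{thm:sqrt}, a set $J$ of observables is biased by
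$\cO(\varepsilon)$, and we compare $J$ with $J'=J\cup\{j\}$. Given $J$, the
index $j$ has about $N$ possible values. Given $J'$, it has only $m=|J'|$, and
normalization limits $m$ to about $\varepsilon^{-2}$. An ordinary overlap
changes at a rate set by the smaller number, which gives a bound independent of
$M$. Our main step is to insert into the overlap a weight that is exponential
in the Fourier label. This weight cancels the term governed by $m$. The weight
must be truncated, and the cancellation then fails for some indices $j$. For
random observables there are at most $m$ such indices, which is just few enough
to retain the rate $\varepsilon/\sqrt N$.

For Theorem~\ref{thm:plateau}, the sign of one expectation value is stored on
the middle link of a path whose sites are hidden states. The copies are nearly
independent of this sign, so a protocol must populate the middle of the path.
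We bound the population of each site by the sensitivity of the protocol state
to that site's phases. We bound the growth of this sensitivity by the
populations of the neighboring sites. Iterating gives a light cone in the
manner of Lieb and Robinson~\cite{lr}. Chia \emph{et al.}~\cite{chia} proved
limits on parallel fast-forwarding for discrete oracle queries. Here we need a
continuous-time bound that holds for $P$ almost as large as $d$.

\subsection{Fast-forwarding in a cloning code}\label{sec:ff}

Let $K$ act on $\C^D$, and write $K_n=\sum_{a=1}^nK^{(a)}$. The isometry $V$ of
Werner's optimal $Q\to P$ cloner~\cite{werner} satisfies
\begin{equation}
 V^\dagger K_PV=\frac{P+D}{Q+D}\,K_Q+\frac{P-Q}{Q+D}\,\tr K
 \label{eq:code}
\end{equation}
on the symmetric subspace. This is the known shrinking factor of the
cloner~\cite{keyl}, summed over the clones. We use it dynamically. Frequent
reflections about the range of $V$ confine the evolution to that
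range~\cite{facchi}, where it runs faster by the factor $(P+D)/(Q+D)$.

The construction is a finite-dimensional analogue of Hamiltonian amplification
by squeezing, due to Arenz \emph{et al.}~\cite{arenz}. Trillo, Dive and
Navascu\'es~\cite{trillo} transferred evolution time between identical
uncontrolled systems in heralded experiments. With full control, our transfer
is deterministic, and its factor of order $P/d$ is optimal up to logarithms
(Remark~\ref{rem:ff}).

\clearpage
\begin{center}\large\textbf{Supplementary Materials}\end{center}
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\setcounter{thm}{0}\renewcommand{\thethm}{S\arabic{thm}}
\renewcommand{\theHsection}{S\arabic{section}}
\providecommand{\theHthm}{}\renewcommand{\theHthm}{S\arabic{thm}}

\section{Notation and preliminaries}

We write $[n]=\{1,\dots,n\}$, $\Pi_0=\ket{\psi_0}\!\bra{\psi_0}$ and
$(x)_r=x(x+1)\cdots(x+r-1)$. The symmetric subspace of $(\C^D)^{\otimes Q}$ is
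$\Sym^Q(\C^D)$. Unlabeled norms are Euclidean or operator norms. Auxiliary
symbols such as $D$ and $m$ are local to each subsection. Besides textbook
phase estimation and Hoeffding's inequality, we use the following results.

\begin{enumerate}
\item[(F1)] \emph{Earlier lower bounds} (Theorems 2 and 3 of Ref.~\cite{WY}).
For $P\le c/\varepsilon^2$, some commuting observables require
$P\Delta T=\Omega(\min\{\varepsilon^{-2},\sqrt M/\varepsilon,
\sqrt d/\varepsilon\})$. For $\eta\le c$ and $P\le cd/\eta^2$, tomography
requires $P\Delta T=\Omega(d/\eta)$.

\item[(F2)] \emph{Copy-only learning.} With failure probability $\delta$,
pure-state tomography needs $\cO(d\eta^{-2}\log(1/\delta))$
copies~\cite{hayashi}. Multi-observable estimation needs
$\cO(\varepsilon^{-2}\log M\log(M/\delta))$ copies (Theorem 1.1 of either
Ref.~\cite{jeronimo} or Ref.~\cite{grewal}).

\item[(F3)] \emph{Signal processing.} There is a polynomial of degree
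$\cO(x_0^{-1}\log(1/\xi))$ that is bounded by one on $[-1,1]$ and is within
$\xi$ of $\operatorname{sgn}x$ for $x_0\le|x|\le1$~\cite{gslw}. If a Laurent
polynomial $f$ of degree $n$ is bounded by one on the unit circle, then $f(U)$
has a block encoding with one ancilla qubit and $\cO(n)$ uses of controlled
$U^{\pm1}$~\cite{gqsp}. Given a block encoding of a Hermitian $A$, one can
block-encode $e^{\ii tA}$ to error $\xi$ with $\cO(|t|+\log(1/\xi))$ controlled
uses of it and its inverse, and two further qubits~\cite{gslw}. An error $\xi$
in the block encoding of a unitary changes the output vector by at most
$\sqrt{2\xi}$.

\item[(F4)] \emph{Concentration.} A sum $X$ of independent $[0,1]$-valued
variables obeys the Chernoff bound $\Pr[X\ge t]\le2^{-t}$ for $t\ge6\E X$. An
$N\times D$ matrix of independent signs with $N\le D$ has norm at most
$C_0\sqrt D$, except with probability $2e^{-D}$, for a universal
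$C_0$~\cite{vershynin}. For independent signs $s_j$ and Hermitian $d\times d$
matrices $A_j$, one has
$\Pr[\|\sum_js_jA_j\|\ge t]\le2d\exp(-t^2/2\|\sum_jA_j^2\|)$~\cite{tropp}.
\end{enumerate}

\section{Lower bounds on elapsed Hamiltonian time}

\subsection{Many observables at low precision}

Running a constant number of independent instances in parallel and taking
medians reduces the failure probability of each estimate to $\delta_0=10^{-8}$.
This multiplies $P$ by a constant and leaves $T$ unchanged, so we assume this
failure probability. Define
\begin{equation}
 \beta=5\varepsilon,\quad
 m=\Bigl\lceil10^3P+\frac1{\beta^2\ln N}\Bigr\rceil,\quad
 \tau=\sqrt{32m\ln N},\quad\lambda=\beta\tau .
\end{equation}
Then $\sqrt{32}\le\lambda=\cO(1+\sqrt{P\varepsilon^2\ln N})$. It suffices to
prove
\begin{equation}
 P\Delta T=\Omega\bigl(e^{-5\lambda}\sqrt N/\varepsilon\bigr).
 \label{eq:goal}
\end{equation}
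If $N\le e^{10\lambda}\varepsilon^{-2}$, this follows from (F1). We therefore
assume
\begin{equation}
 N>e^{10\lambda}\varepsilon^{-2}.
 \label{eq:largeN}
\end{equation}
Then $\ln N>56$. Since $P\varepsilon^2$ is small, we also have $\beta^2m\le1$
and $m\le N/10$. Put $D=\lfloor N\ln N\rfloor$, so that
$N\le D\le\min\{d,N^2\}$.

\subsubsection{Hard Hamiltonian family}

Let $\chi$ be an $N\times D$ sign matrix with rows $\chi_j$. For
$n\in\mathbb Z^D$ put $S_j(n)=\sum_x\chi_j(x)n_x$. Call $n$ \emph{admissible}
if $\|n\|^2\le m$. Call $J\subseteq[N]$ \emph{flat} if
$|\sum_{j\in J}\chi_j(x)|\le\tau$ for every $x$.

\begin{lem}[Choice of observables]\label{lem:chi}
There is a sign matrix $\chi$ with the following properties.
\begin{enumerate}
\item[(i)] $\|\chi\|\le C_0\sqrt D$.
\item[(ii)] For every admissible $n$, the set
$\mathcal B(n)=\{j:|S_j(n)|\ge\tau/2\}$ has at most $m$ elements.
\item[(iii)] For every admissible $n$,
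$\sum_j\exp(2\beta\min\{|S_j(n)|,\tau\})\le90N$.
\item[(iv)] At most a fraction $1/N$ of the sets of size $m-1$ are not flat.
\end{enumerate}
\end{lem}

\begin{proof}
Choose the signs independently and uniformly. We show that each property fails
with probability below $1/4$. For (i), use (F4).

An admissible $n$ has $\|n\|_1\le\|n\|^2\le m$, so there are at most
$(2D+1)^m\le(3N^2)^m$ of them. For fixed $n$ the $S_j(n)$ are independent, and
$\Pr[|S_j(n)|\ge\tau/2]\le2e^{-\tau^2/8m}=2N^{-4}$. Thus (ii) fails with
probability at most $(3N^2)^m(N\cdot2N^{-4})^m=(6/N)^m$.

The summands in (iii) are independent and at most $e^{2\lambda}$. Each has mean
at most $2e^{2\beta^2m}<15$. By (F4), a fixed $n$ violates (iii) with
probability at most $2^{-90Ne^{-2\lambda}}$. The logarithm of the number of
admissible $n$ is at most
$3m\ln N\le\lambda^2/\varepsilon^2\le Ne^{-2\lambda}$, by
Eq.~\eqref{eq:largeN}. A union bound handles (iii).

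A fixed set of size $m-1$ fails to be flat with probability at most
$2De^{-\tau^2/2m}\le2N^{-14}$. Markov's inequality handles (iv).
\end{proof}

Fix such a $\chi$. Set $O_j=\sum_{x\le D}\chi_j(x)\ket x\!\bra x$ for $j\le N$,
and $O_j=0$ otherwise. For $J\subseteq[N]$ and phases $\phi$ in the torus
$\mathbb T^D$, define
\begin{equation}
 p_J(x)\propto\exp\Bigl(\beta\sum_{j\in J}\chi_j(x)\Bigr),\qquad
 \ket{\psi_{J,\phi}}=\sum_{x\le D}\sqrt{p_J(x)}\,e^{\ii\phi_x}\ket x,\qquad
 H_{J,\phi}=-\Delta\ket{\psi_{J,\phi}}\!\bra{\psi_{J,\phi}},
\end{equation}
where $p_J$ is normalized. The gap is $\Delta$, and
$\mu_j(J)=\sum_xp_J(x)\chi_j(x)$ does not depend on $\phi$.

In the rest of this subsection, $\E$ averages over a uniform set $J$ of size
$m-1$ and a uniform $j\notin J$. We put $J'=J\cup\{j\}$. Given $J$, the index
$j$ is uniform on at least $0.9N$ values. Given $J'$, it is uniform on $m$
values. With the real unit vectors $u=\sqrt{p_J}$ and $u'=\sqrt{p_{J'}}$,
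\begin{equation}
 u'=Z^{-1/2}e^{\beta O_j/2}u,\qquad e^{-\beta}\le Z\le e^{\beta}.
 \label{eq:tilt}
\end{equation}
Call $(J,j)$ \emph{good} if $J$ is flat and $|\mu_j(J)|\le1/2$.

\begin{lem}[Good pairs]\label{lem:good}
A pair is good with probability at least $0.9$. For a good pair,
$\mu_j(J')-\mu_j(J)>2\varepsilon$, and both $v=u$ and $v=u'$ satisfy
\begin{equation}
 \|v\|_\infty^2\le\frac{e^{3\lambda}}D,\qquad
 \sum_{i=1}^N|a^\dagger O_iv|^2\le C_0^2e^{3\lambda}\|a\|^2
 \quad\text{for all }a\in\C^D.
 \label{eq:bessel}
\end{equation}
\end{lem}

\begin{proof}
Flatness gives $p_J\le e^{2\lambda}/D$, and then
$p_{J'}\le e^{2\lambda+2\beta}/D$. The sum in Eq.~\eqref{eq:bessel} is the
squared norm of $\chi$ applied to the vector $(\bar a_xv_x)_x$. It is therefore
at most $\|\chi\|^2\|v\|_\infty^2\|a\|^2$.

Taking $a=v=u$ shows that a flat $J$ has at most $4C_0^2e^{3\lambda}$ indices
with $|\mu_j(J)|>1/2$. By Eq.~\eqref{eq:largeN}, this number is at most
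$4C_0^2\varepsilon^2N$. Together with Lemma~\ref{lem:chi}(iv), this proves the
first claim. Finally, for $\mu=\mu_j(J)$ and $t=\tanh\beta$,
Eq.~\eqref{eq:tilt} gives
$\mu_j(J')-\mu=t(1-\mu^2)/(1+\mu t)\ge\beta/2$.
\end{proof}

\subsubsection{Weighted progress function}

Regard the protocol state $\Phi_J(t)$ at elapsed time $t$ as a function of
$\phi$. It is then a unit vector in $L^2(\mathbb T^D)$ tensored with the
protocol's registers, where the torus carries the uniform probability measure.
For a bounded function $g$ on $\mathbb Z^D$, let $g(\hat n)$ multiply the
Fourier mode $e^{\ii n\cdot\phi}$ by $g(n)$. This operator commutes with every
$H$-independent operation.

Let $f(r)$ equal one for $r\le\sqrt m/2$, vanish for $r\ge\sqrt m$, and be
linear in between. Define
\begin{equation}
 w(s)=\exp\Bigl(\frac\beta2\max\{-\tau,\min\{s,\tau\}\}\Bigr),\qquad
 h(n)=f(\|n\|),\qquad g_j(n)=w(S_j(n))\,h(n).
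\end{equation}
Lemma~\ref{lem:chi}(iii) implies, for every $J$ and every $n$ with $h(n)\ne0$,
\begin{equation}
 \E\bigl[w(S_j(n))^{\pm4}\bigm|J\bigr]\le100 .
 \label{eq:fourth}
\end{equation}
The progress function is
\begin{equation}
 W(t)=\E\bigl[\bm1_{\rm good}\bra{\Phi_J(t)}g_j(\hat n)\ket{\Phi_{J'}(t)}\bigr].
\end{equation}

\begin{lem}[Progress accumulation]\label{lem:rate}
We have $|W(T)-W(0)|=\cO\bigl(e^{2\lambda}\beta P\Delta T/\sqrt N\bigr)$.
\end{lem}

\begin{proof}
Only the evolution segments change $W$. Write $\psi_J$ for the projector onto
$\ket{\psi_{J,\phi}}$. During a segment,
\begin{equation}
 \dot W=-\ii\Delta\sum_{a=1}^P\E\bigl[\bm1_{\rm good}\bra{\Phi_J}
 B_a\bigl(\psi_J^{(a)}g_j(\hat n)-g_j(\hat n)\psi_{J'}^{(a)}\bigr)
 \ket{\Phi_{J'}}\bigr].
 \label{eq:Wdot}
\end{equation}
Fix one register, and let $U$ multiply its basis vector $\ket x$ by
$e^{\ii\phi_x}$ for $x\le D$. Conjugation by $U^\dagger$ turns $\psi_J$ into
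$uu^\dagger$. In the Fourier sector $n$, it turns $g_j(\hat n)$ into the
diagonal matrix $G$ with entries $g_j(n+e_x)$, where $e_x$ is a coordinate
vector. We claim that for fixed $n$ and arbitrary vectors
$a_J,b_{J'}\in\C^D$,
\begin{equation}
 \E\bigl[\bm1_{\rm good}\,
 |a_J^\dagger(uu^\dagger G-Gu'u'^\dagger)b_{J'}|\bigr]
 \le\frac{Ce^{2\lambda}\beta}{\sqrt N}
 \sqrt{\E\|a_J\|^2\;\E\|b_{J'}\|^2}.
 \label{eq:claim}
\end{equation}
Apply this to the components of $U^\dagger B_a\Phi_J$ and
$U^\dagger\Phi_{J'}$, and sum over $n$ and a basis of the other registers. By
Cauchy--Schwarz, each term of the sum in Eq.~\eqref{eq:Wdot} is at most
$Ce^{2\lambda}\beta/\sqrt N$. The lemma follows, and it remains to prove the
claim.

Put $S=S_j(n)$, $\bar h=f(\sqrt{\|n\|^2+1})$ and $r_x=h(n+e_x)-\bar h$. Split
$G=G_1+G_2$, where
\begin{equation}
 G_1=\bar h\,w(S+O_j),\qquad G_2=\operatorname{diag}(r)\,w(S+O_j).
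\end{equation}
We have $\|n+e_x\|^2=\|n\|^2+1+2n_x$, and $f$ is $(2/\sqrt m)$-Lipschitz. Hence
$|r_x|\le4|n_x|/\sqrt{m(\|n\|^2+1)}$ and $\|r\|\le4/\sqrt m$. Using
$w\le e^{\lambda/2}$ and Eq.~\eqref{eq:bessel}, we obtain
\begin{equation}
 \|G_2u\|+\|G_2u'\|\le\frac{8e^{2\lambda}}{\sqrt{mD}}
 \le\frac{12e^{2\lambda}\beta}{\sqrt N},
\end{equation}
because $mD\ge N/(2\beta^2)$. This bounds the contribution of $G_2$.

For $G_1$, use the identity
\begin{equation}
 uu^\dagger G_1-G_1u'u'^\dagger
 =uu^\dagger G_1(1-u'u'^\dagger)-(1-uu^\dagger)G_1u'u'^\dagger .
\end{equation}
Since $O_j^2=1$ on $\C^D$, every function of $O_j$ is affine in $O_j$.
Equation~\eqref{eq:tilt} therefore gives
\begin{equation}
 (1-uu^\dagger)G_1u'=c_1(1-uu^\dagger)O_ju,\qquad
 (1-u'u'^\dagger)G_1u=c_2(1-u'u'^\dagger)O_ju',
\end{equation}
with
\begin{equation}
 c_1=\frac{\bar h}{2\sqrt Z}\bigl[w(S+1)e^{\beta/2}-w(S-1)e^{-\beta/2}\bigr],
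 \qquad
 c_2=\frac{\bar h\sqrt Z}{2}\bigl[w(S+1)e^{-\beta/2}-w(S-1)e^{\beta/2}\bigr].
\end{equation}
As $\ln w$ is $(\beta/2)$-Lipschitz, $|c_1|,|c_2|\le2\beta e^{\lambda/2}$.
Moreover, $c_2$ vanishes if $\bar h=0$ or $|S|\le\tau-1$. Thus $c_2\ne0$ only
if $n$ is admissible and $j\in\mathcal B(n)$.

Let $a^\perp=(1-uu^\dagger)a_J$, which depends only on $J$. Let
$b^\perp=(1-u'u'^\dagger)b_{J'}$, which depends only on $J'$. Then
\begin{equation}
 |a_J^\dagger(uu^\dagger G_1-G_1u'u'^\dagger)b_{J'}|
 \le|c_1|\,|a^{\perp\dagger}O_ju|\,\|b_{J'}\|
 +|c_2|\,\|a_J\|\,|b^{\perp\dagger}O_ju'| .
 \label{eq:two}
\end{equation}
Equation~\eqref{eq:bessel} and Lemma~\ref{lem:chi}(ii) give
\begin{align}
 \E\bigl[\bm1_{\rm good}|a^{\perp\dagger}O_ju|^2\bigm|J\bigr]
 &\le\frac{C_0^2e^{3\lambda}}{0.9N}\|a_J\|^2,\\
 \E\bigl[\bm1_{\rm good}|b^{\perp\dagger}O_ju'|^2\bigm|J'\bigr]
 &\le\frac{C_0^2e^{3\lambda}}{m}\|b_{J'}\|^2,\qquad
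 \Pr[c_2\ne0\mid J]\le\frac m{0.9N}.
\end{align}
Apply Cauchy--Schwarz to each term of Eq.~\eqref{eq:two}. In the second term,
group $\bm1_{c_2\ne0}$ with $\|a_J\|$, so that the two factors of $m$ cancel.
This proves Eq.~\eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
We show that $W(0)\ge1/5$ and $|W(T)|\le1/10$. Lemma~\ref{lem:rate} then gives
Eq.~\eqref{eq:goal}.

Initially, the basis vector $\bm x\in[D]^P$ of the copies carries the Fourier
label $n(\bm x)=\sum_ae_{x_a}$. For a function $F$ of $(j,\bm x)$, write
\begin{equation}
 \langle F\rangle=\E\Bigl[\bm1_{\rm good}\sum_{\bm x}
 \sqrt{p_J^{\otimes P}(\bm x)\,p_{J'}^{\otimes P}(\bm x)}\;h(n(\bm x))\,F\Bigr].
\end{equation}
Then $W(0)=\langle w\rangle$, where $w$ is evaluated at $S_j(n(\bm x))$.
Equation~\eqref{eq:tilt} gives $\|u-u'\|\le2\beta$, so
$(u^\dagger u')^P\ge1-2P\beta^2\ge0.99$. For flat $J$ and
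$\bm x\sim p_J^{\otimes P}$, the mean of $\|n(\bm x)\|^2$ is
\begin{equation}
 P+P(P-1)\|p_J\|^2\le P+P^2e^{2\lambda}/D\le2P .
\end{equation}
Hence $h<1$ has probability at most $8P/m\le0.008$. By Cauchy--Schwarz,
$\langle1\rangle\ge0.9\,(0.99-\sqrt{0.008})\ge0.81$. Cauchy--Schwarz and
Eq.~\eqref{eq:fourth} also give $\langle w^{-1}\rangle\le100^{1/4}<3.2$.
Therefore $W(0)\ge\langle1\rangle^2/\langle w^{-1}\rangle\ge1/5$.

At the end of the protocol, let $\Pi$ project onto the outcomes for which the
$j$th estimate exceeds $\mu_j(J)+\varepsilon$. For a good pair,
Lemma~\ref{lem:good} gives $\|\Pi\Phi_J\|^2\le\delta_0$ and
$\|(1-\Pi)\Phi_{J'}\|^2\le\delta_0$. Since $\Pi$ commutes with
$g=g_j(\hat n)$,
\begin{equation}
 |\bra{\Phi_J}g\ket{\Phi_{J'}}|\le\|g\Pi\Phi_J\|+\sqrt{\delta_0}\,\|g\Phi_J\|
 \le(\delta_0^{1/4}+\delta_0^{1/2})\,\|g^2\Phi_J\|^{1/2}.
\end{equation}
Equation~\eqref{eq:fourth} gives $\E\|g^2\Phi_J\|^2\le100$. Thus
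$|W(T)|\le3.2\,(\delta_0^{1/4}+\delta_0^{1/2})<1/10$.
\end{proof}

\subsection{Inverse-gap plateau}

\subsubsection{Hard Hamiltonian family}

Let $\ell$ be as in Theorem~\ref{thm:plateau}, and assume $\varepsilon\le1/2$.
Put $L=4\ell$, $\kappa=\varepsilon/\sqrt\ell$ and
$D=\lfloor d/(8\ell)\rfloor\ge d/(16\ell)$. We define orthonormal sites
$v_0,\dots,v_L\in\C^d$. The sites $v_0$ and $v_{2\ell+1},\dots,v_L$ are fixed
basis vectors. The remaining sites are \emph{hidden}:
\begin{equation}
 v_i=D^{-1/2}\sum_{x=1}^De^{\ii\phi_{i,x}}e_{i,x},\qquad1\le i\le2\ell,
\end{equation}
where the $e_{i,x}$ are further distinct basis vectors. This uses
$2\ell D+2\ell+1\le d$ dimensions. For a sign $s=\pm1$, let
$b_0=\kappa v_0-v_1$ and $b_\ell=v_\ell-sv_{\ell+1}$. Let $b_i=v_i-v_{i+1}$ for
the other $i<L$. Define
\begin{equation}
 H_{s,\phi}=\gamma\sum_{i=0}^{L-1}b_ib_i^\dagger
 +2\gamma\Bigl(1-\sum_{i=0}^Lv_iv_i^\dagger\Bigr),\qquad
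 O=v_0z^\dagger+zv_0^\dagger,\qquad
 z=\frac1{\sqrt{2\ell}}\sum_{i>2\ell}v_i .
\end{equation}
The observable $O$ has norm one and does not depend on $(s,\phi)$. Expanding
the Hamiltonian gives
\begin{equation}
 H_{s,\phi}=H_{\rm fix}-\gamma\sum_{i=0}^{L-1}t_i
 (v_iv_{i+1}^\dagger+v_{i+1}v_i^\dagger),
 \label{eq:hop}
\end{equation}
where $H_{\rm fix}$ does not depend on $(s,\phi)$, $t_0=\kappa$, $t_\ell=s$,
and $t_i=1$ otherwise.

\begin{lem}[Hidden path]\label{lem:path}
For some $\gamma\le L^2\Delta$, every $H_{s,\phi}$ has gap $\Delta$, norm at
most $4\gamma$, and a unique ground state $\psi$. This state satisfies
\begin{equation}
 \psi^\dagger O\psi=\frac{2\sqrt2\,s\varepsilon}{1+4\varepsilon^2},\qquad
 |v_0^\dagger\psi|^2=\frac1{1+4\varepsilon^2}.
\end{equation}
\end{lem}

\begin{proof}
The Hamiltonian is positive semidefinite and annihilates
$v_0+\kappa\sum_{i=1}^{\ell}v_i+s\kappa\sum_{i>\ell}v_i$. This vector has
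squared norm $1+4\varepsilon^2$, which gives both formulas. The spectrum does
not depend on $(s,\phi)$, so take $s=1$. If $f=\sum_{i\ge1}f_iv_i$, then
telescoping gives $|f_i|^2\le L\sum_{k}|b_k^\dagger f|^2$ for each $i$. Hence
$H_{s,\phi}\ge\gamma/L^2$ as a quadratic form on $v_0^\perp$. By the min--max
principle, the gap is at least $\gamma/L^2$. Rescale $\gamma$ to make it
$\Delta$. The norm bound follows from $\|\sum_ib_ib_i^\dagger\|\le4$.
\end{proof}

\subsubsection{Light cone}

Consider $Q\le D$ registers. For unit vectors $e$ and $v$, put
$E(e,v)=\sum_aB_a\otimes(ev^\dagger)^{(a)}$ and
$n(v)=\sum_a(vv^\dagger)^{(a)}$. Here the $B_a$ are arbitrary operators of the
kind allowed in Eq.~\eqref{eq:generator}.

\begin{lem}[Collective hopping]\label{lem:collective}
For orthonormal $e_1,\dots,e_D$ and a unit vector $\Phi$, both
$D^{-1}\sum_x\|E(e_x,v)\Phi\|^2$ and $D^{-1}\sum_x\|E(v,e_x)\Phi\|^2$ are at
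most $2\nu+1$, where $\nu=\bra\Phi n(v)\ket\Phi$.
\end{lem}

\begin{proof}
Put $\alpha_a=\|(vv^\dagger)^{(a)}\Phi\|$, so that $\sum_a\alpha_a^2=\nu$.
Expand each squared norm over pairs $(a,b)$ of registers. After summing over
$x$, the terms with $a=b$ contribute at most $D\nu$ in the first case and $Q$
in the second. For $a\ne b$, the sum over $x$ is a contraction placed between
the projectors $(vv^\dagger)^{(a)}$ and $(vv^\dagger)^{(b)}$. It contributes at
most $\alpha_a\alpha_b$. These terms add up to at most $Q\nu$. Now use
$Q\le D$.
\end{proof}

\begin{lem}[Light cone]\label{lem:cone}
Let $Q\le\min\{P,D\}$. Suppose that a $Q$-parallel protocol receives no copies
and outputs $s$ with probability at least $3/5$ for every $(s,\phi)$. Then its
elapsed time $T'$ satisfies $\gamma T'\ge1/2000$.
\end{lem}

\begin{proof}
We may assume $\gamma T'\le1/32$. Let $\E$ average over uniform phases, and let
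$\Phi_s(t)$ be the protocol state. Define
\begin{equation}
 \nu_i=\E\bra{\Phi_s}n(v_i)\ket{\Phi_s},\qquad
 y_i=\sup_{s,t}\sqrt{2\nu_i+1},\qquad
 F_i=\sum_{x=1}^D\E\|\partial_{i,x}\Phi_s\|^2 .
\end{equation}
Here $F_i$ is defined for hidden sites, and
$\partial_{i,x}=\partial/\partial\phi_{i,x}$. Note that
$\partial_{i,x}v_i=\ii e^{\ii\phi_{i,x}}e_{i,x}/\sqrt D$.

We first bound $F_i$. It starts at zero and is unchanged by $H$-independent
unitaries. Differentiating the Schr\"odinger equation shows that, during a
segment, $\sqrt{F_i}$ grows at rate at most
$(\sum_x\E\|(\partial_{i,x}\mathcal H)\Phi_s\|^2)^{1/2}$. By
Eq.~\eqref{eq:hop}, $\partial_{i,x}\mathcal H$ is a sum of the four operators
$E(e_{i,x},v_{i\pm1})$ and $E(v_{i\pm1},e_{i,x})$. Their coefficients have
modulus at most $\gamma/\sqrt D$. Lemma~\ref{lem:collective} and Minkowski's
inequality give, at all times,
\begin{equation}
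 \sqrt{F_i}\le2\gamma T'(y_{i-1}+y_{i+1}).
 \label{eq:F}
\end{equation}

We next bound $\nu_i$. Comparing matrix entries shows that
\begin{equation}
 v_iv_i^\dagger=\frac1D\sum_xe_{i,x}e_{i,x}^\dagger
 -\frac12\sum_x\partial_{i,x}^2(v_iv_i^\dagger).
\end{equation}
Insert this into $\nu_i$ and integrate by parts on the torus. Then
\begin{equation}
 \nu_i\le\frac QD+\sum_x\E\operatorname{Re}
 \bra{\partial_{i,x}\Phi_s}\,\partial_{i,x}n(v_i)\,\ket{\Phi_s}
 \le1+2\sqrt{F_i}\sqrt{2\nu_i+1},
\end{equation}
where the last step uses Cauchy--Schwarz and Lemma~\ref{lem:collective} with
$B_a=1$. Solving the quadratic inequality gives
$\sqrt{2\nu_i+1}\le\sqrt3+4\sqrt{F_i}$. With Eq.~\eqref{eq:F}, every hidden
site therefore satisfies
\begin{equation}
 y_i\le\sqrt3+\tfrac12\max\{y_{i-1},y_{i+1}\}.
\end{equation}
All sites obey $y_i\le\sqrt{2Q+1}\le2^\ell$. The sites $\ell$ and $\ell+1$ are
at distance at least $\ell$ from every site that is not hidden. Iterating
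$\ell$ times gives $y_\ell,y_{\ell+1}\le2\sqrt3+1$. Hence
$\nu_\ell,\nu_{\ell+1}\le10$ at all times, for both signs.

Finally, the generators for the two signs differ by
$2\gamma[E(v_\ell,v_{\ell+1})+E(v_{\ell+1},v_\ell)]$, up to an overall sign. By
Cauchy--Schwarz, $\E\braket{\Phi_+|\Phi_-}$ changes at rate at most $40\gamma$.
It starts at one. For every $\phi$, the final states have trace distance at
least $1/5$, so their overlap has modulus below $0.98$. Thus
$40\gamma T'\ge0.02$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plateau}]
By Lemma~\ref{lem:path}, the sign of an $\varepsilon$-accurate estimate of $O$
equals $s$. The supplied copies are within trace distance
$2\varepsilon\sqrt P\le1/15$ of the known state $v_0^{\otimes P}$. Replace them
by this state. The resulting protocol uses no copies and finds $s$ with
probability at least $2/3-1/15=3/5$. Run it on $Q=\min\{P,D\}$ registers, which
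takes time
\begin{equation}
 T'=\lceil P/Q\rceil\,T\le(1+16\ell P/d)\,T .
\end{equation}
Lemma~\ref{lem:cone} and $\gamma\le16\ell^2\Delta$ complete the proof.
\end{proof}

\begin{rem}[Limit on fast-forwarding]\label{rem:ff}
Lemma~\ref{lem:cone} does not need $P\le c/\varepsilon^2$. For
$\varepsilon=1/2$, a single register finds $s$ in time $\cO(1/\Delta)$ without
copies: start from $v_0$, filter by phase estimation, measure $O$, and repeat a
constant number of times. Hence no general method can use $P$ registers to
accelerate the controlled evolution of one register by more than
$\cO(\ell^3\max\{1,P/d\})$.
\end{rem}

\section{Parallel fast-forwarding framework}

We use the pair-creation form of the optimal cloner~\cite{werner,simon}.
Identify $\Sym^Q(\C^D)$ with the $Q$-particle sector of bosonic modes
$a_1,\dots,a_D$. Add modes $b_1,\dots,b_D$ in the vacuum, and put
$X=\sum_ia_i^\dagger b_i^\dagger$. For $Q,r\ge0$, define
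\begin{equation}
 V=\frac{X^r}{\sqrt{r!\,(Q+D)_r}}:\ \Sym^Q(\C^D)\to
 \Sym^{Q+r}(\C^D)\otimes\Sym^r(\C^D).
 \label{eq:V}
\end{equation}

\begin{lem}[Cloning code]\label{lem:code}
The map $V$ is an isometry. For $P=Q+r$ it satisfies Eq.~\eqref{eq:code}, with
$K_P$ acting on the first factor.
\end{lem}

\begin{proof}
The case $r=0$ is trivial. The commutator $[X^\dagger,X]$ equals $D$ plus the
total particle number. For $\varphi\in\Sym^Q(\C^D)$, it follows that
$X^\dagger X^r\varphi=r(Q+D+r-1)X^{r-1}\varphi$. Therefore
\begin{equation}
 \|X^r\varphi\|^2=r!\,(Q+D)_r\,\|\varphi\|^2 .
 \label{eq:norm}
\end{equation}
Put $K_a=\sum_{ij}K_{ij}a_i^\dagger a_j$ and
$K_b=\sum_{ij}K_{ij}b_j^\dagger b_i$. Then $[K_a-K_b,X]=0$, so
$V^\dagger K_aV=K_Q+V^\dagger K_bV$. Also
$b_iX^r\varphi=rX^{r-1}a_i^\dagger\varphi$. Applying Eq.~\eqref{eq:norm} with
$Q+1$ particles and $r-1$ pairs gives
$V^\dagger b_j^\dagger b_iV=\frac r{Q+D}\,a_ja_i^\dagger$. Hence
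$V^\dagger K_bV=\frac r{Q+D}(K_Q+\tr K)$, which proves Eq.~\eqref{eq:code}.
\end{proof}

A \emph{particle} consists of a control qubit, a system $\C^d$ and a constant
number of work qubits. Its dimension is $D=\cO(d)$. A state of $Q$ particles
and a memory is \emph{symmetric} if it lies in $\Sym^Q(\C^D)$ tensored with the
memory. Applying the same gate to every particle preserves symmetry, even if
the gate is controlled by the memory.

\begin{lem}[Fast-forwarding]\label{lem:ff}
Let $K=\ket1\!\bra1\otimes H$ act on a particle, and let $Q\le P$. For any real
$t$ and any $\xi>0$, the evolution $e^{-\ii tK_Q}$ can be applied to symmetric
states in $P$-parallel elapsed time $|t|(Q+D)/(P+D)$, up to a global phase and
an error $\xi$ in norm.
\end{lem}

\begin{proof}
Put $\theta=t(Q+D)/(P+D)$ and $\mathsf S=2VV^\dagger-1$. Encode with $V$, apply
$(\mathsf S\,e^{-\ii\theta K_P/2n})^{2n}$, and decode. Each exponential is an
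allowed segment, and the other operations do not depend on $H$. By the Trotter
bound, the product is within $(P\Lambda\theta)^2/n$ of $e^{-\ii\theta\bar K}$,
where $\bar K=(K_P+\mathsf SK_P\mathsf S)/2$. Since
$\bar KV=V(V^\dagger K_PV)$, Lemma~\ref{lem:code} shows that
$e^{-\ii\theta\bar K}V$ equals $Ve^{-\ii tK_Q}$ up to a phase. The phase is
global because the control qubits are part of the encoded particles. Taking $n$
large reduces the error without changing the elapsed time $|\theta|$.
\end{proof}

Let $\mathsf R=1-2\ket1\!\bra1\otimes\Pi_0$. A \emph{query of width $Q$} is an
application of $\mathsf R^{\otimes Q}$ to a symmetric state.

\begin{lem}[Cost of a query]\label{lem:query}
With one copy of $\ket{\psi_0}$ and elapsed time
$\tO(\min\{1,d/P\}/\Delta)$, one can estimate the ground energy within
$\Delta/4$. The failure probability and the disturbance of the copy are at most
$\xi$. Given such an estimate, a query of any width $Q$ can be implemented to
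error $\xi$ in elapsed time
\begin{equation}
 \tO\left(\frac{Q+\min\{P,d\}}{P\Delta}\right).
 \label{eq:querycost}
\end{equation}
Here the tilde also hides logarithms of $Q$ and $1/\xi$.
\end{lem}

\begin{proof}
Phase estimation with median amplification gives the estimate
$\hat E\in[-\Lambda,\Lambda]$. It uses controlled evolution of one register for
time $\cO(\Delta^{-1}\log(1/\xi))$ and preserves the eigenstate. Accelerate
each of these evolutions by Lemma~\ref{lem:ff} with $Q=1$.

For the query, we use a standard energy filter with few ancillas~\cite{dlt}.
Let $U=\exp[\ii(H-\hat E-\Delta/2)/(4\Lambda)]$. Its eigenphases $\vartheta$
satisfy $\Delta/(16\Lambda)\le|\vartheta|\le3/4$, and only that of the ground
state is negative. Evaluate the sign polynomial of (F3) at $\sin\vartheta$.
This gives a Laurent polynomial in $U$, of degree
$\cO((\Lambda/\Delta)\log(Q/\xi))$, that is within $\xi^2/(8Q^2)$ of
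$1-2\Pi_0$. By (F3), it can be implemented with one extra qubit and evolution
time $\cO(\Delta^{-1}\log(Q/\xi))$. One more work qubit stores the conjunction
of two controls, and gives $\mathsf R$.

Run this circuit on all $Q$ particles in step. The total error is at most
$\xi/2$, and the state stays symmetric. If $Q>P$, run each evolution in
$\lceil Q/P\rceil$ batches. If $Q\le P$, use Lemma~\ref{lem:ff} with
sufficiently small error. The time is then multiplied by
$(Q+D)/(P+D)\le(Q+\min\{P,D\})/P$.
\end{proof}

\section{Catalytic readout protocols}

We describe the protocols with exact queries. Every approximation costs only a
poly-logarithmic factor in its inverse error, and the errors add. The final
joint state of the measurement record and the returned registers can therefore
be brought within any trace distance $\xi$ of the ideal one, with
poly-logarithmic overhead.

\subsection{Producing new copies}

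The next lemma runs Grover's iteration~\cite{grover} on every particle. Only a
few particles take part in each query.

\begin{lem}[Symmetric sorting]\label{lem:sort}
Let $\Pi$ be $\Pi_0$ or $1-\Pi_0$, and let $m\ge1$ be an integer. Consider a
symmetric state of $n\le n_0$ systems, supported on the subspace in which at
most $m$ of them lie in the range of $\Pi$. Then $\{\Pi,1-\Pi\}$ can be
measured on every system with $t=\lceil\sqrt{n_0/m}\rceil$ queries of width
$7m$, up to an error $2t\,2^{-3m}$.
\end{lem}

\begin{proof}
Give each system a control qubit in the state
$\ket\theta=\cos\theta\ket0+\sin\theta\ket1$, with $\theta=\pi/(4t)$. On every
particle, repeat $t$ times the reflection $1-2\ket1\!\bra1\otimes\Pi$ followed
by $2\ket\theta\!\bra\theta-1$. The first reflection is $\mathsf R$, up to a
Pauli gate on the control. If the system is in the kernel of $\Pi$, its qubit
stays in $\ket\theta$. If it is in the range, the qubit rotates by
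$2t\theta=\pi/2$ and ends orthogonal to $\ket\theta$. Measuring the qubits thus
performs the required measurement.

It remains to reduce the width from $n$ to $7m$. Decompose the state into the
orthogonal patterns that specify which systems lie in the range of $\Pi$. In
each pattern, at most $m$ qubits are rotating. The others independently have
value one with probability $\sin^2\theta$, and $n\sin^2\theta\le m$. By (F4),
the component with more than $7m$ controls equal to one has norm at most
$2^{-3m}$ at every step. On the remaining component, use
\begin{equation}
 \Sym^n(\C^2\otimes\C^d)\cong\bigoplus_q
 \Sym^q(\ket1\otimes\C^d)\otimes\Sym^{n-q}(\ket0\otimes\C^d).
\end{equation}
The operator $\mathsf R^{\otimes n}$ acts only on the first factor. Coherently
in $q$, move the second factor to memory and replace it by $7m-q$ bosons in one
fixed state with control zero. This $H$-independent isometry turns
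$\mathsf R^{\otimes n}$ into a query of width $7m$. Undo it after the query.
Each step has error at most $2\cdot2^{-3m}$.
\end{proof}

\begin{thm}[Parallel cloning]\label{thm:clone}
Let $k\ge\min\{P,d\}$. One can prepare $k$ new copies of $\ket{\psi_0}$ and
return the supplied ones, with joint trace-distance error $\xi$, in elapsed
time $\tO(\sqrt{dk}/(P\Delta))$. The tilde also hides logarithms of $k$ and
$1/\xi$.
\end{thm}

\begin{proof}
Estimate the energy by Lemma~\ref{lem:query}, and then set the supplied copies
aside. Start with $q=0$ new copies. While $q<k$, repeat the following round.
Apply the isometry \eqref{eq:V} to $\ket{\psi_0}^{\otimes q}$, with $D=d$ and
\begin{equation}
 r=\lceil(q+d)/8\rceil\le(q+d)/4 .
\end{equation}
Measure $\{\Pi_0,1-\Pi_0\}$ on each of the $q+r$ output systems, and keep those
found in the ground state.

The operator $X$ keeps its form when the $a$ and $b$ modes are rotated by
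conjugate unitaries. We may therefore take $\ket{\psi_0}$ as the first $a$
mode. Expand $X^r$ binomially into that mode and the other $d-1$, and apply
Eq.~\eqref{eq:norm} to each part. The round keeps $q+g$ copies, where $g$ has
the beta-binomial law
\begin{equation}
 \Pr[g]=\binom rg\frac{(q+1)_g\,(d-1)_{r-g}}{(q+d)_r},\qquad0\le g\le r .
\end{equation}
Its binomial moments are
\begin{equation}
 \E\binom gi=\binom ri\frac{(q+1)_i}{(q+d)_i},\qquad
 \E\binom{r-g}i=\binom ri\frac{(d-1)_i}{(q+d)_i}.
 \label{eq:moments}
\end{equation}

We first bound the number of rounds. Equation~\eqref{eq:moments} gives
$\E g\ge(q+1)/8$ and $\E g^2\le\E g+2(\E g)^2\le10(\E g)^2$. By the
Paley--Zygmund inequality, $g\ge(q+1)/16$ with probability at least $1/40$. The
count $q$ never decreases. Hence a fixed number $\cO(\log(k/\xi))$ of rounds
reaches $k$ copies, except with probability $\xi/4$. Any remaining rounds are
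left idle.

We now bound the cost of a round. Equation~\eqref{eq:moments} also gives
\begin{equation}
 \Pr[g\ge i]\le4^{-i}\binom{q+i}i\le2^{q-i},\qquad
 \Pr[r-g\ge i]\le4^{-i}\binom{d-2+i}i\le2^{d-i}.
\end{equation}
Put $m=2\min\{k,d\}+\lceil\log_2(1/\xi')\rceil$. If $k\le d$, take $\Pi=\Pi_0$,
and otherwise take $\Pi=1-\Pi_0$. In either case, at most $m$ systems lie in
the range of $\Pi$, except with probability $\xi'$. Apply Lemma~\ref{lem:sort}
with $n_0=2(k+d)$. A value of $\xi'$ polynomially small in $\xi/(kd)$ makes the
total error of all rounds at most $\xi/2$. Since $m\ge\min\{P,d\}$, each query
takes time $\tO(m/(P\Delta))$ by Eq.~\eqref{eq:querycost}. A round thus takes
time
\begin{equation}
 \tO\left(\frac{m+\sqrt{(k+d)m}}{P\Delta}\right)
 =\tO\left(\frac{\sqrt{dk}}{P\Delta}\right).
\end{equation}
The energy estimate fits within the same bound.
\end{proof}

\subsection{Multiple observables estimation and tomography}

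We need a symmetric form of multi-observable gradient
estimation~\cite{jordan,huggins,acgn}. Its catalytic use is due to
Ref.~\cite{WY}, following a suggestion in Ref.~\cite{chenking}. The version
below has only a constant number of work qubits per particle, as
Lemma~\ref{lem:ff} requires.

\begin{lem}[Symmetric gradient readout]\label{lem:grad}
Given $Q$ copies of $\ket{\psi_0}$, all $\mu_j$ can be estimated to error
$\varepsilon$, with failure probability $\delta$, using
$\tO(\Gamma/(Q\varepsilon)+1)$ queries of width $Q$. The copies are returned
with an error whose inverse enters only poly-logarithmically.
\end{lem}

\begin{proof}
Assume $\varepsilon\le1/4$. Let $p=\lceil\log_2(9/\varepsilon)\rceil$ and
$\mathcal G=\{2^{-p}(b+\frac12)-\frac12:b=0,\dots,2^p-1\}$. Consider the
product state
\begin{equation}
 2^{-pM/2}\sum_{x\in\mathcal G^M}
 \exp\bigl(2\pi\ii\,2^p\,x\cdot\mu/3\bigr)\ket x .
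 \label{eq:grid}
\end{equation}
Phase estimation on its $j$th factor gives $\mu_j$ within $9/2^p\le\varepsilon$
with probability at least $3/4$. Taking medians over $\cO(\log(M/\delta))$
preparations gives all the estimates.

To prepare Eq.~\eqref{eq:grid}, keep the uniform superposition over $x$ in the
memory. Put $\sigma=\Gamma\sqrt{\ln(2d/\xi^2)/2}$ and
$A_x=\sigma^{-1}\sum_jx_jO_j$. Conditioned on their magnitudes, the $x_j$ have
independent uniform signs. By (F4), $\|A_x\|\le1$ except on a fraction $\xi^2$
of the grid. Set $A_x=0$ on that fraction, which changes the prepared state by
at most $2\xi$.

The operator $A_x$ has an $H$-independent block encoding with one qubit. A
Hadamard test of $\mathsf R$ block-encodes $\Pi_0$. Hence $\Pi_0A_x\Pi_0$ has a
block encoding with three qubits and two uses of $\mathsf R$. Put
$\theta=2\pi\,2^p\sigma/3=\tO(\Gamma/\varepsilon)$. On each of the $Q$ copies,
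use (F3) to apply $\exp(\ii\theta\Pi_0A_x\Pi_0/Q)$ with state error $\xi/Q$.
This takes $\cO(\theta/Q+\log(Q/\xi))$ uses of $\mathsf R$ per particle, at
positions in the circuit that do not depend on $x$. For each $x$, every
particle undergoes the same gates, so these uses form queries of width $Q$.
Each copy is an eigenstate and contributes the phase
$\theta\,x\cdot\mu/(\sigma Q)$. Together they produce Eq.~\eqref{eq:grid} and
are left unchanged, ready for the next preparation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For (a), apply Theorem~\ref{thm:clone} with
$k=\Theta(d\eta^{-2}\log(2/\delta))\ge d$, and measure the new copies by (F2).
For (c), do the same with
$k=\Theta(\varepsilon^{-2}\log M\log(M/\delta))\ge P$. For (b), estimate the
energy and apply Lemma~\ref{lem:grad} with $Q=\min\{P,d\}$. By
Eq.~\eqref{eq:querycost}, the elapsed time is
\begin{equation}
 \tO\left[\Bigl(\frac\Gamma{Q\varepsilon}+1\Bigr)\frac Q{P\Delta}\right]
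 =\tO\left[\frac1\Delta\Bigl(\frac\Gamma{P\varepsilon}
 +\min\Bigl\{1,\frac dP\Bigr\}\Bigr)\right].
\end{equation}

In each case, choose the ideal protocol to fail with probability at most
$\delta/2$. It returns $\ket{\psi_0}^{\otimes P}$ exactly for every measurement
record. Implement it to joint trace-distance error $\xi=\delta^3/4$. The
conditional infidelity of the returned registers then has mean at most $\xi$.
By Markov's inequality, it exceeds $\delta^2$ with probability at most
$\delta/4$. Otherwise the trace distance to $\ket{\psi_0}^{\otimes P}$ is at
most $\delta$. The total failure probability is at most
$\delta/2+\xi+\delta/4\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Theorem~\ref{thm:upper}(a) and (F1). The upper bound in
(b) follows from Theorem~\ref{thm:upper}(b) if $M\le d$, and from
Theorem~\ref{thm:upper}(c) if $M>d$. For the lower bound, it suffices to bound
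$T^\star_{\rm obs}$ by each term separately. The first term comes from (F1) if
$\min\{M,d\}\le\varepsilon^{-2}$. Otherwise it comes from
Theorem~\ref{thm:sqrt}, since $\min\{M,d\}\le2N\ln d$. The second term comes
from Theorem~\ref{thm:plateau} if $d\ge128$. For smaller $d$, it is bounded by
a constant times the first.
\end{proof}

\end{document}
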